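\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\epsilon}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}

\title{$1$-sided error Strong Testability in bounded-degree graphs:\\
beyond monotone and hereditary properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito, Khoury and Newman gave a characterization of the monotone and the hereditary properties of bounded-degree graphs and digraphs that can be tested with $1$-sided error and constantly many queries. We give a necessary and sufficient condition that applies to every property, in each of their three models. We make it explicit for a class that contains all monotone and all hereditary properties. For digraphs of bounded outdegree this also corrects their theorem, which requires the forbidden digraphs to be rooted.

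We then show that forbidden configurations, which they proposed as the basis of a general characterization, can be as hard to test as possible. One finite set of forbidden configurations of degree $3$ defines a property that needs $\Omega(n)$ queries, even with $2$-sided error. Moreover, it is undecidable whether a given finite set defines a property that is testable with $O(1/\e)$ queries or one that needs $\Omega(n)$.
\end{abstract}

\section{Introduction}

A graph property is \emph{strongly-testable} if a number of queries that depends only on $\e$ suffices to distinguish graphs that have it from graphs that are $\e$-far from it. For dense graphs such properties are well understood \cite{AFNS,AS}. For the bounded-degree model of Goldreich and Ron \cite{GR02}, the problem of characterizing them has remained open (see \cite{AKP,LLNR}).

Ito, Khoury and Newman \cite{IKN} studied $1$-sided error tests in three models: undirected graphs of degree at most $d$; the $FB(d)$-model, where indegrees and outdegrees are at most $d$ and edges can be followed in both directions; and the $F(d)$-model, where only outdegrees are bounded and edges can only be followed forwards. Their main theorem states that a monotone or hereditary property is $1$-sided error strongly-testable exactly when it is close to a property defined by small forbidden (induced) subgraphs. In the $F(d)$-model these subgraphs are required to be \emph{rooted}. They asked whether the theorem extends to all properties if subgraphs are replaced by \emph{configurations}, which also record that certain vertices have no further neighbours.

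We prove three things.
\begin{itemize}
\item A characterization of all $1$-sided error strongly-testable properties in the three models (Theorem~\ref{thm:all}). The condition says that a graph can be repaired cheaply whenever a certain bounded-size summary of it occurs in a member of the property.
\item An explicit characterization for \emph{truncatable} properties, which include the monotone and the hereditary ones (Theorems~\ref{thm:trunc} and~\ref{thm:fb}). In the $F(d)$-model rootedness turns out not to be necessary (Proposition~\ref{prop:counter}), and we find the condition that has to replace it.
\item A linear lower bound for a property defined by finitely many forbidden configurations, and the undecidability of testability for such properties (Theorems~\ref{thm:linear} and~\ref{thm:undec}).
\end{itemize}
The condition in the first result quantifies over all graphs, and so it is not a finite criterion. The third result shows that no decidable criterion exists.

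\medskip\noindent{\bf Related results:}
Goldreich and Ron \cite{GR11} characterized the properties that have constant-query proximity oblivious testers, using forbidden configurations and a \emph{non-propagation} condition. Theorem~\ref{thm:all} is an analogue for arbitrary $1$-sided error tests that also allows unbounded indegree.

Adler, K\"ohler and Peng \cite{AKP} answered the question of \cite{IKN} negatively, by defining a family of expanders with forbidden configurations. Their proof gives no explicit lower bound. Goldreich \cite{Gol} later proved an explicit, slowly growing one for their property. We know of no earlier polynomial lower bound for a graph property of this kind. Becker, Lubotzky and Mosheiff \cite{BLM} derived non-testability of equations in permutations from expansion, again as a super-constant bound. For strings, where positions have names, locally defined properties of linear query complexity were found by Ben-Sasson, Harsha and Raskhodnikova \cite{BHR}.

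Lachish, Levi, Newman and Reidl \cite{LLNR} characterized the testable families of forbidden subgraphs for undirected graphs of bounded degeneracy with random neighbour queries. Their criterion glues pieces of forbidden graphs along vertices of high degree, and is the closest relative of our Corollary~\ref{cor:finite}. Their oracle is different, and cannot certify that a given edge is absent.

\medskip\noindent{\bf Techniques and description of results:}
In the $F(d)$-model, searches from random vertices meet only at a bounded set of \emph{hubs}. Recording discs together with the names of their hubs is an idea of Czumaj, Fichtenberger, Peng and Sohler \cite{CFPS}. We choose the hubs at a scale where few vertices are borderline, so that one configuration, the \emph{bouquet}, describes what a test sees. The bouquet shows an unfolded version of each small subgraph. The explicit characterization says that this unfolding must lose no information, except about edges between hubs.

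For the lower bound we use actions of $\mathrm{SL}_3(\mathbb Z)$. These are locally checkable because the group is finitely presented, and rigid because it has property (T). The rigidity argument is the product-space argument used by Becker and Lubotzky \cite{BL}. On such an action we write three words of an expander code \cite{SS}, and require their pointwise product to vanish. One word serves as a mask under which the other two are unconstrained. This embeds set disjointness, and the bound follows by the method of Blais, Brody and Matulef \cite{BBM}.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} proves the characterizations, and Section~\ref{sec:hard} proves the hardness results. Section~\ref{sec:fb} gives the explicit characterization for the $FB(d)$ and undirected models. Section~\ref{sec:app} has two applications, and Section~\ref{sec:concl} concludes.

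\section{Preliminaries}\label{sec:prelim}

\subsection{Graph related notation}
Graphs have no loops or parallel edges. Anti-parallel edges are allowed. A query to $v$ reveals the outgoing edges of $v$ in the $F(d)$-model, and all the edges at $v$ in the other two models. Let $N(v)$ be the set of other endpoints of these edges, so $|N(v)|\le 2d$. Distance from $v$, and reachability from $v$, refer to steps from a vertex $u$ to a member of $N(u)$. A set $S$ is \emph{closed} if $N(s)\subseteq S$ for all $s\in S$.

A digraph is \emph{rooted} if each weakly connected component has a vertex from which the whole component is reachable along directed paths.

\subsection{Properties and testers}
A property $P$ is a class of graphs closed under isomorphism, and $P_n$ is the set of its $n$-vertex members. It is \emph{monotone} if it is closed under deleting edges, and \emph{hereditary} if it is closed under deleting vertices. An $n$-vertex graph is \emph{$\e$-close} to $P_n$ if at most $\e dn$ edge insertions and deletions turn it into a member of $P_n$. Otherwise it is \emph{$\e$-far}.

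A $1$-sided error $\e$-test accepts members of $P_n$ with probability $1$, and rejects $\e$-far graphs with probability at least $1/2$. A $2$-sided error test errs with probability at most $1/3$ in both cases. As in \cite{IKN}, tests may depend arbitrarily on $n$ and $\e$. From now on, \emph{testable} means that for every $\e>0$ there are $1$-sided error $\e$-tests whose query complexity is bounded independently of $n$. Small graphs can be read entirely, so only large $n$ matter.

\subsection{Configurations}
For $X\subseteq V(G)$, the \emph{configuration} $G\langle X\rangle$ consists of $X$, the edges revealed by querying $X$, and their endpoints. The vertices of $X$ are labelled \emph{developed}, and the others \emph{frontier}. A configuration \emph{appears} in $G$ if it is isomorphic, with its labels, to some $G\langle X\rangle$. We say that $G\langle X\rangle$ \emph{contains} every copy of $G\langle Y\rangle$ for $Y\subseteq X$. For a set $\cC$ of configurations, $P_\cC$ is the property that no member of $\cC$ appears.

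Given $P$, a configuration is \emph{$n$-legal} if it appears in a member of $P_n$. Every configuration contained in an $n$-legal one is $n$-legal.

The \emph{$r$-disc} $D_r(v)$ is $G\langle X\rangle$, where $X$ is the set of vertices at distance less than $r$ from $v$. It has at most $\Delta_r=(2d+1)^r$ vertices. The following is the canonical tester of \cite{GR11}, in the form that we need.

\begin{lemma}\label{lem:canon}
If $P$ is testable, then for every $\e>0$ there is $k$ with the following property. If $G$ has $n\ge k$ vertices and is $\e$-far from $P_n$, then with probability at least $1/2$ the union of the $k$-discs around $k$ distinct random vertices is not $n$-legal.
\end{lemma}
\begin{proof}
Let the $\e$-test make at most $q\geq1$ queries, and put $k=(2d+1)q$. Run it on a random relabelling of $G$. A query to a label that has not yet occurred reaches a uniformly random unseen vertex. We may therefore order $V(G)$ randomly in advance, and serve each such query with the first unseen vertex. At most $k$ vertices are ever seen, so only the first $k$ are used in this way. Every queried vertex is at distance less than $k$ from one of them.

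If the test rejects, then the configuration that it found is not $n$-legal. Otherwise a suitably labelled member of $P_n$ would give the same answers, and would be rejected with positive probability.
\end{proof}

\section{Our main results}\label{sec:results}

Fix a graph $G$, a radius $r$ and a set $S\subseteq V(G)$. Vertices $u,v$ have the same \emph{type over $S$} if some isomorphism from $D_r(u)$ onto $D_r(v)$ takes $u$ to $v$, fixes the vertices in $S$, and takes the other vertices to vertices outside $S$. The number of types is bounded in terms of $d$, $r$ and $|S|$.

\begin{definition}[Decomposition and bouquet]
An \emph{$(r,\delta)$-decomposition} of an $n$-vertex graph is a pair $(S,A)$ of disjoint vertex sets, with $|A|\ge(1-\delta)n$, such that:
\begin{enumerate}
\item[(i)] no vertex outside $S$ lies in more than $\delta n$ of the discs $D_r(v)$, $v\in A$;
\item[(ii)] if $s\in S$ is developed in one of these discs, then $N(s)\subseteq S$.
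\end{enumerate}
In the $FB(d)$ and undirected models we require $S=\emptyset$.

The \emph{$m$-bouquet} of $(S,A)$ consists of $m$ copies of the disc of each type that occurs in $A$. The copies of each vertex of $S$ are identified, and the discs are otherwise disjoint. A vertex is developed if it is developed in some disc. By (ii), the gluing respects the degree bound.
\end{definition}

\begin{theorem}\label{thm:all}
In each of the three models, a property $P$ is testable if and only if the following holds.
\begin{enumerate}
\item[\rm(R)] For every $\e>0$ there are $r$, $\delta>0$ and $n_0$ such that every graph on $n\ge n_0$ vertices that has an $(r,\delta)$-decomposition with an $n$-legal $r$-bouquet is $\e$-close to $P_n$.
\end{enumerate}
\end{theorem}

For the explicit version, let $\cL_n$ be the class of induced subgraphs of members of $P_n$.

\begin{definition}[Truncatable properties]
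$P$ is \emph{truncatable} if for every graph $H$ and all sufficiently large $n$, if $H\in\cL_n$ then some member of $P_n$ has a closed set that induces a copy of $H$.
\end{definition}

Monotone properties are truncatable: delete the edges that leave the copy. So are hereditary properties. Indeed, if $H\in\cL_n$ for only finitely many $n$, there is nothing to prove. Otherwise take a very large member that contains $H$, delete the at most $2d|V(H)|$ outside neighbours of the copy, and then delete further vertices until $n$ remain. The class is larger than these two. For example, it contains the property of being triangle-free with an even number of edges.

\begin{definition}[Flowers and unfoldings, $F(d)$-model]
A \emph{pattern} $(H,S)$ is a digraph $H$ in the model together with a closed set $S\subsetneq V(H)$, possibly empty. For $y\notin S$, let $R(y)$ be the set of vertices outside $S$ that are reachable from $y$, including $y$.
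\begin{itemize}
\item The \emph{flower} $\Fl_t(H,S)$ consists of $t$ copies of $H$ glued along $S$. The copies of $V(H)\setminus S$ are its \emph{petals}.
\item The \emph{unfolding} $\Un_m(H,S)$ consists of $m$ copies of $H[S\cup R(y)]$ for every $y\notin S$, all glued along $S$. These copies are its \emph{parts}.
\item A \emph{rewiring} is a pattern $(H',S)$ that differs from $(H,S)$ only in edges with both ends in $S$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:trunc}
In the $F(d)$-model, a truncatable property $P$ is testable if and only if both of the following hold.
\begin{enumerate}
\item[\rm(L)] For every $\e>0$ there is $r$ such that, for all large $n$, an $n$-vertex graph is $\e$-close to $P_n$ whenever all its induced subgraphs on at most $r$ vertices are in $\cL_n$.
\item[\rm(U)] For every pattern $(H,S)$ and every $t$ there is $m$ such that, for all large $n$, if $\Un_m(H,S)\in\cL_n$ then $\Fl_t(H',S)\in\cL_n$ for some rewiring $(H',S)$.
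\end{enumerate}
The two conditions imply testability even if $P$ is not truncatable.
\end{theorem}

The next two theorems hold in each of the three models, for every $d\ge3$. In the $F(d)$-model all the configurations involved are rooted.

\begin{theorem}\label{thm:linear}
There are a finite set $\cC$ of connected configurations and an $\e>0$ such that every $\e$-test for $P_\cC$, even with $2$-sided error, makes $\Omega(n)$ queries.
\end{theorem}

\begin{theorem}\label{thm:undec}
No algorithm can distinguish the following two cases, given a finite set $\cC$ of connected configurations:
\begin{enumerate}
\item[\rm(a)] $P_\cC$ is testable with $O(1/\e)$ queries;
\item[\rm(b)] for some $\e>0$, every $2$-sided error $\e$-test for $P_\cC$ makes $\Omega(n)$ queries.
\end{enumerate}
\end{theorem}

\noindent{\bf Some comments on the results:}
The bound in Theorem~\ref{thm:linear} is optimal, since $n$ queries reveal the whole graph. For undirected graphs the degree $3$ is optimal too \cite{AKP}.

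Condition (L) says that $P_n$ is close to the property of excluding, as induced subgraphs, the small graphs outside $\cL_n$. This is the condition of \cite{IKN} without rootedness. Theorems 3.3 and 3.4 in the arXiv version of \cite{IKN} assert that the forbidden digraphs can always be taken rooted. This is not so.

\begin{proposition}\label{prop:counter}
In the $F(d)$-model, the property $P$ of having at most one edge is monotone, hereditary and testable. Let $\cH$ be any set of rooted digraphs such that all members of $P_n$ are $\cH$-free, as subgraphs or as induced subgraphs. Then some $n$-vertex digraph that is $\cH$-free in the same sense is at distance $n-2$ from $P_n$.
\end{proposition}
\begin{proof}
A graph that is $\e$-far from $P_n$ has more than $\e n$ vertices with outgoing edges. So $O(1/\e)$ random queries find two edges.

Consider the star in which $n-1$ vertices point to one centre. A subgraph of it with at least two edges is not rooted. A subgraph with at most one edge is an induced subgraph of a member of $P_n$. Neither kind belongs to $\cH$.
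\end{proof}

The argument in \cite{IKN} assumes that a test which rejects many disjoint copies of $H$ has found a witness inside one copy. The witness may instead use several copies, which is what unfoldings account for. The example does not concern the $FB(d)$ or undirected models.

\section{Proofs of the characterizations}\label{sec:proofs}

\subsection{The `if' parts}

Both proofs use the test $T(r,q)$. It explores the $r$-discs around $q$ independent random vertices, and rejects if their union is not $n$-legal. It never rejects a member of $P_n$.

\begin{lemma}\label{lem:sample}
For every $r\geq1$, $\delta\in(0,1)$ and function $m:\mathbb N\to\mathbb N$ there is $q$ with the following property. Every sufficiently large graph has an $(r,\delta)$-decomposition $(S,A)$, with $|S|\le q$, whose $m(|S|)$-bouquet is contained in the configuration seen by $T(r,q)$ with probability at least $1/2$.
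\end{lemma}
\begin{proof}
Write $\Delta=\Delta_r$. We first fix constants that do not depend on the graph. Let $\theta_1=\delta$. Given $\theta_i$, let $s_i=\lfloor\Delta/\theta_i\rfloor$, let $\tau_i$ bound the number of types over any set of at most $s_i$ vertices, and let $\eta_i=\delta/(2\tau_i)$. Choose $q_i\ge s_i$ so large that, given any family of at most $\tau_i$ sets of density at least $\eta_i$, with probability at least $3/4$ each set is hit at least $\max_{s\le s_i}m(s)$ times by $q_i$ independent samples. Put
\[
\theta_{i+1}=\min\{\theta_i,\ \eta_i,\ 1/(4\Delta q_i^2)\},\qquad q=\max\{q_i: i\le\lceil 2\Delta/\delta\rceil\}.
\]

Now let $G$ have $n$ vertices, and let $p(x)$ be the fraction of vertices $v$ with $x\in D_r(v)$. Then $\sum_x p(x)\le\Delta$. The sets $Z_i=\{x:\theta_{i+1}\le p(x)<\theta_i\}$ are disjoint, so $\sum_{x\in Z_i}p(x)\le\delta/2$ for some $i\le\lceil2\Delta/\delta\rceil$. Fix this $i$, and let $S=\{x:p(x)\ge\theta_i\}$. Then $|S|\le s_i$. In the $FB(d)$ and undirected models $p(x)\le\Delta/n$, so $S=\emptyset$ for large $n$.

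Discard the at most $\delta n/2$ vertices whose discs meet $Z_i$. Let $A$ consist of the remaining vertices whose type over $S$ is shared by at least $\eta_i n$ remaining vertices. Then $|A|\ge(1-\delta)n$. A vertex of $S$ shares its type with no other vertex, so $A\cap S=\emptyset$ for large $n$.

Condition (i) holds because $\theta_i\le\delta$. For (ii), let $s\in S$ be developed in $D_r(v)$ with $v\in A$, and let $x\in N(s)$. Then $s$ is developed in the disc of every vertex of the same type as $v$. Hence $p(x)\ge\eta_i\ge\theta_{i+1}$. Since $D_r(v)$ avoids $Z_i$, we get $x\in S$.

Consider the first $q_i$ samples. With probability at least $3/4$ they include $m(|S|)$ vertices of $A$ of each type that occurs in $A$. If $v\in A$, every vertex of $D_r(v)$ outside $S$ has $p(x)<\theta_{i+1}$. So the probability that two samples in $A$ have discs that meet outside $S$ is at most $q_i^2\Delta\theta_{i+1}\le1/4$. With probability at least $1/2$, therefore, some of the sampled discs form the bouquet.
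\end{proof}

\begin{proof}[Proof of the `if' part of Theorem~\ref{thm:all}]
Given $\e$, take $r,\delta$ from (R), and apply Lemma~\ref{lem:sample} with the constant function $m=r$. If $G$ is large and $\e$-far from $P_n$, then by (R) the resulting bouquet is not $n$-legal. So $T(r,q)$ rejects with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of the `if' part of Theorem~\ref{thm:trunc}]
Given $\e\in(0,1)$, let $t\ge1$ be the size bound that (L) gives for $\e/2$. Put $r=t+1$ and $\delta=\e/4$.

Up to isomorphisms that fix a given set of at most $s$ vertices pointwise, there are boundedly many digraphs on that set and at most $t$ more vertices. Let $h(s)$ bound the size of a digraph obtained by gluing some of them, at most one from each class, along that set. Let $\mu(s)$ be the largest $m$ that (U) gives for $t$ and a pattern with at most $h(s)$ vertices. Apply Lemma~\ref{lem:sample} with $m(s)=\mu(s)h(s)$.

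Let $(S,A)$ be the resulting decomposition of a large graph $G$, and suppose that its $m(|S|)$-bouquet is $n$-legal. It suffices to show that $G$ is $\e$-close to $P_n$. Since $|S|\le q$, only finitely many patterns can arise below, so we may assume that $n$ is large enough for all of them.

\smallskip\noindent{\bf The pattern.}
Let $K$ consist of $A$ and the out-neighbours of its vertices. Put $S_0=K\cap S$ and $W=K\setminus S$. Each vertex of $S_0$ is developed in some $D_r(v)$ with $v\in A$. By (ii), there is no edge from $S_0$ to $W$.

Call $G[S_0\cup Y]$ a \emph{piece} if $Y\subseteq W$ and $1\le|Y|\le t$. Take one piece from each class under isomorphisms that fix $S_0$ pointwise, and glue these along $S_0$. This gives a pattern $(H,S_0)$ with at most $h(|S|)$ vertices.

\smallskip\noindent{\bf Its unfolding is in $\cL_n$.}
Each part of $\Un_{\mu(|S|)}(H,S_0)$ is a copy of $H[S_0\cup R(y)]$, where $R(y)$ lies within one piece. In $G$, the vertex $y$ is at distance at most $1$ from some $v\in A$. So all of $R(y)$ is at distance at most $t<r$ from $v$, and is developed in $D_r(v)$.

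There are at most $m(|S|)$ parts, so we can place each part in its own disc of the bouquet. The vertices used, including those of $S_0$, are developed, and they induce the unfolding. They induce the same digraph in any graph in which the bouquet appears. Hence $\Un_{\mu(|S|)}(H,S_0)\in\cL_n$. By (U), there is a rewiring with $\Fl_t(H',S_0)\in\cL_n$.

\smallskip\noindent{\bf The repair.}
Fix $w\in A$, and define $G'$ on $V(G)$ as follows. Start with $G[K]$, and replace the edges inside $S_0$ by those of $H'[S_0]$. Then let each vertex outside $K$ have no incoming edges, and point exactly to the out-neighbours of $w$ in $S_0$.

All outdegrees are at most $d$, and the vertices of $A$ keep their outgoing edges. So $G'$ differs from $G$ in at most $2d\delta n=\e dn/2$ edges.

Let $Z$ be a set of at most $t$ vertices. We embed $G'[Z]$ in $\Fl_t(H',S_0)$, fixing $Z\cap S_0$. If $Z\cap W$ is nonempty, map it to the corresponding piece in one petal. Map each vertex of $Z\setminus K$ to the piece of $\{w\}$ in a new petal. This uses at most $t$ petals and gives an induced copy. Thus $G'[Z]\in\cL_n$. By (L), $G'$ is $\e/2$-close to $P_n$, and so $G$ is $\e$-close.
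\end{proof}

\subsection{The `only-if' parts}

\begin{proof}[Proof of the `only-if' part of Theorem~\ref{thm:all}]
Given $\e$, take $k$ from Lemma~\ref{lem:canon}, and put $r=k$ and $\delta=1/(8k^2\Delta_k)$. Let $(S,A)$ be an $(r,\delta)$-decomposition of a large graph $G$ whose $r$-bouquet is $n$-legal.

Choose $k$ distinct random vertices. By (i), the probability that one of them is outside $A$, or that two of their discs meet outside $S$, is at most
\[
k\delta+\binom k2\frac{\Delta_k\delta n}{n-1}\le\frac14 .
\]
In all other cases the union of their discs is contained in the bouquet, and is $n$-legal. By Lemma~\ref{lem:canon}, $G$ is $\e$-close to $P_n$.
\end{proof}

\begin{proof}[Proof of the `only-if' part of Theorem~\ref{thm:trunc}]
Let $P$ be truncatable and testable.

\smallskip\noindent{\bf Condition (L).}
Given $\e$, take $k$ from Lemma~\ref{lem:canon} and put $r=k\Delta_k$. Let $G$ be large, with all its induced subgraphs on at most $r$ vertices in $\cL_n$. Let $G\langle X\rangle$ be a union of $k$ of its $k$-discs, and let $H$ be the subgraph of $G$ induced by the vertices of this union. Then $H\in\cL_n$. There are finitely many possible $H$, so for large $n$ some member of $P_n$ has a closed copy of $H$. The configuration $G\langle X\rangle=H\langle X\rangle$ appears in this member. Hence every such union is $n$-legal, and $G$ is $\e$-close to $P_n$.

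\smallskip\noindent{\bf Condition (U).}
Fix $(H,S)$ and $t$. Let $h=|V(H)\setminus S|$ and $\e=1/(4dh)$. Take $k$ from Lemma~\ref{lem:canon}, and put $m=k$. Suppose that $n$ is large and $\Un_k(H,S)\in\cL_n$. Then some member of $P_n$ has a closed copy of this unfolding.

Let $G$ be $\Fl_\ell(H,S)$ with $\ell=\lfloor(n-|S|)/h\rfloor$, padded to $n$ vertices by isolated ones. With probability $1-o(1)$, $k$ random vertices lie in distinct petals. The union of their discs then appears in $\Un_k(H,S)$, and so it is $n$-legal.

By Lemma~\ref{lem:canon}, some $G'\in P_n$ differs from $G$ in at most $n/(4h)$ edges. These edges touch at most $n/(2h)$ petals, so at least $t$ petals are untouched. In $G'$, the set $S$ and $t$ untouched petals induce $\Fl_t(H',S)$, where $H'$ is the rewiring with $H'[S]=G'[S]$.
\end{proof}

\section{Forbidden configurations that are hard to test}\label{sec:hard}

We use three known results.
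\begin{itemize}
\item The group $\Lambda=\mathrm{SL}_3(\mathbb Z)$ is finitely presented \cite[\S10]{Mil} and has property (T). Consequently, for a fixed finite symmetric generating set, the lazy random walks on all finite transitive $\Lambda$-sets have spectral gap at least some $\kappa>0$ \cite[Chapter 3]{Lub}.
\item Deciding whether two subsets of an $m$-element set are disjoint takes $\Omega(m)$ bits of communication, even with public coins and error $1/3$ \cite{KS,Raz}.
\item It is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of the plane \cite{GK}.
\end{itemize}

List, with multiplicities, the group elements given by a sufficiently large fixed number of steps of the lazy walk, and repeat each entry five times. We get generators $g_1,\dots,g_D$ of $\Lambda$, with $5\mid D$, such that on every finite $\Lambda$-set the operator
\[
Mf(x)=\frac1D\sum_{i=1}^D f(g_ix)
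\]
has norm at most $1/10$ on the functions that sum to zero on each orbit. Fix a finite set of defining relations for these generators. A $D$-tuple of permutations defines an action of $\Lambda$ exactly when it satisfies these relations.

\subsection{Codes and rigidity}

Fix a finite field $\FF$ with $|\FF|\ge D$, and a Reed--Solomon code $C_0\subseteq\FF^D$ of dimension $4D/5$. Its nonzero words have more than $D/5$ nonzero entries. For a finite $\Lambda$-set $X$, let $C(X)$ be the space of words $z:X\times[D]\to\FF$ such that
\[
(z(x,i))_{i\in[D]}\in C_0\quad\text{and}\quad(z(g_i^{-1}x,i))_{i\in[D]}\in C_0\qquad\text{for all }x\in X.
\]
If $\psi:X\to Y$ is equivariant and $z\in C(Y)$, then the \emph{pullback} $(x,i)\mapsto z(\psi(x),i)$ is in $C(X)$.

\begin{lemma}\label{lem:code}
Let $X$ be transitive, with $\nu$ points.
\begin{enumerate}
\item[\rm(a)] A nonzero $z\in C(X)$ has at least $D\nu/50$ nonzero entries. In particular, $z(x,\cdot)\ne0$ for at least $\nu/50$ points $x$.
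\item[\rm(b)] There is a nonzero $c\in C(X)$, with support $J$, such that every function $J\to\FF$ extends to a word of $C(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is the usual distance bound for expander codes. Let $z$ have $w$ nonzero entries. Put $V_1=\{x:z(x,\cdot)\neq0\}$, $V_2=\{g_ix:z(x,i)\ne0\}$ and $u=\sqrt{|V_1||V_2|}$. The distance of $C_0$ gives $w\ge(D/5)\max(|V_1|,|V_2|)\ge Du/5$. On the other hand,
\[
w\le D\langle 1_{V_1},M1_{V_2}\rangle\le D\left(\frac{u^2}{\nu}+\frac u{10}\right).
\]
Hence $u\ge\nu/10$, and $w\ge D\nu/50$.

(b) The code is defined by $2D\nu/5$ linear equations, so its dimension is at least $3D\nu/5$. Choose a set $I$ of coordinates such that restriction to $I$ is a bijection $C(X)\to\FF^I$. At most $2D\nu/5$ coordinates lie outside $I$, which is less than the dimension. So some nonzero $c\in C(X)$ vanishes outside $I$. Its support is a subset of $I$.
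\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X$ be a transitive $\Lambda$-set with $\nu$ points, and let $Y$ be any finite $\Lambda$-set. Let $X_0\subseteq X$ omit at most $\nu/400$ points. Suppose that $\phi:X_0\to Y$ satisfies $\phi(g_ix)=g_i\phi(x)$ whenever $x,g_ix\in X_0$. Then some equivariant map $\psi:X\to Y$ agrees with $\phi$ on at least $0.99\nu$ points.
\end{lemma}
\begin{proof}
Let $\gamma=1/400$. Let $\Lambda$ act diagonally on $X\times Y$, and let $f$ be the indicator of $Z=\{(x,\phi(x)):x\in X_0\}$. Each $g_i$ moves at most $\gamma\nu$ points of $Z$ out of $Z$. Hence $\langle f,Mf\rangle\ge|Z|-\gamma\nu$.

Write $f=\bar f+f_0$, where $\bar f$ is the average of $f$ on each orbit. Then
\[
\langle f,Mf\rangle\le\|\bar f\|^2+\tfrac1{10}\|f_0\|^2=|Z|-\tfrac9{10}\|f_0\|^2 .
\]
So $\|f_0\|^2\le2\gamma\nu\le4\gamma|Z|$. Summing over the orbits $O$, we obtain
\[
\sum_O|Z\cap O|\cdot\frac{|Z\cap O|}{|O|}=\|\bar f\|^2\ge0.99|Z|.
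\]
Thus some orbit has $|Z\cap O|\ge0.99|O|$. This orbit projects onto $X$ with fibres of equal size, so $\nu$ divides $|O|$. Since $|Z\cap O|\le\nu$, we must have $|O|=\nu$. Therefore $O$ is the graph of the required map.
\end{proof}

\subsection{The property}

A \emph{system} is a finite set $X$ with permutations $\pi_1,\dots,\pi_D$ and three words $a,b,c:X\times[D]\to\FF$. It is \emph{valid} if:
\begin{itemize}
\item the permutations satisfy the relations of $\Lambda$;
\item $a,b,c\in C(X)$;
\item $a(x,i)\,b(x,i)\,c(x,i)=0$ for all $x$ and $i$.
\end{itemize}
The empty system is valid. The \emph{label} of $x$ is $(a(x,\cdot),b(x,\cdot),c(x,\cdot))$. Number the possible labels $1,\dots,L$.

For a label $j$, the \emph{block} $B_j$ is the following undirected graph. Take a path $u_0,\dots,u_{2D+L+1}$. Attach a leaf to each of $u_{2D+1},\dots,u_{2D+L}$ other than $u_{2D+j}$. Join $u_{2D+j}$ to one vertex of a new triangle, and attach a leaf to each of the other two vertices of the triangle.

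The vertices of degree $2$ in $B_j$ are exactly $u_1,\dots,u_{2D}$. We call $u_i$ \emph{port $i$}. The ports form a path, and only port $1$ is adjacent to a leaf, so the graph determines their numbering. It also determines $j$, through the distance from port $2D$ to the triangle. All blocks have the same number $K$ of vertices. We place them on a common vertex set, with the same ports.

The \emph{graph of a system} has one block for each $x\in X$, chosen according to its label. For each $x$ and $i\in[D]$ it also has a \emph{link}, which is a new vertex adjacent to port $i$ of $x$ and to port $D+i$ of $\pi_i(x)$. This graph has $(K+D)|X|$ vertices and maximum degree at most $3$. The links are its only vertices of degree $2$.

Let $Q$ consist of the graphs of valid systems, with any number of isolated vertices added. In the directed models, replace each edge by two anti-parallel edges.

\begin{lemma}\label{lem:local}
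$Q=P_\cC$ for a finite set $\cC$ of discs.
\end{lemma}
\begin{proof}
An undirected graph is in $Q$ exactly when the following hold.
\begin{enumerate}
\item Every vertex of degree other than $0$ or $2$ lies in a block that is a component of the graph left after deleting the vertices of degree $2$. Each port of this block has exactly one neighbour outside it, and its other vertices have none.
\item Every vertex of degree $2$ joins a port $i$ to a port $D+i$, for some $i\in[D]$.
\item The system described by the blocks and links is valid.
\end{enumerate}
Note that the first two conditions make each $\pi_i$ a permutation.

Each condition is a conjunction of checks, one for each vertex. A check inspects only the $\rho$-disc of its vertex, where $\rho$ depends on $K$ and on the lengths of the relations. In the directed models we also check that every edge has its reverse, which is visible in the $2$-disc of its tail. Let $\cC$ be the set of $\rho$-discs in which a check at the centre fails.
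\end{proof}

Discs are connected, and in the $F(d)$-model they are rooted.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $n$ be large. By Bertrand's postulate there is a prime $p$ such that $\nu=p^3-1$ satisfies
\[
(K+D)\nu\le n\le10(K+D)\nu .
\]
The group $\Lambda$ acts transitively on $X=\FF_p^3\setminus\{0\}$. Take $c$ and $J$ from Lemma~\ref{lem:code}(b). By part (a), $|J|\ge D\nu/50=\Omega(n)$.

For each $\alpha\subseteq J$, fix $z_\alpha\in C(X)$ that agrees on $J$ with the indicator of $\alpha$. Let $G_{\alpha,\beta}$ be the graph of the system on $X$ with words $z_\alpha,z_\beta,c$, padded to $n$ vertices. The product $z_\alpha z_\beta c$ has support $\alpha\cap\beta$. So if $\alpha$ and $\beta$ are disjoint, then $G_{\alpha,\beta}\in Q$.

Put $\e=1/(16000\,d(K+D))$. We claim that if $G_{\alpha,\beta}$ is $\e$-close to $Q_n$, then $\alpha$ and $\beta$ are disjoint. Let $G'\in Q_n$ differ from $G_{\alpha,\beta}$ in at most $\e dn\le\nu/1600$ edges. Let $G'$ describe the valid system $Y$, with words $a',b',c'$.

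Call $x\in X$ \emph{intact} if no changed edge has an end in the block of $x$ or in a link adjacent to that block. Each changed edge spoils at most four points, so at most $\nu/400$ points are not intact. The block of an intact $x$ is also a block of $G'$, with the same label and the same port numbers. Let $\phi(x)\in Y$ be the point that it represents. If $x$ and $g_ix$ are both intact, then the link between them survives, and so $\phi(g_ix)=g_i\phi(x)$.

Take $\psi$ from Lemma~\ref{lem:rigid}. The pullbacks of $a',b',c'$ under $\psi$ lie in $C(X)$. They agree with $z_\alpha,z_\beta,c$, respectively, at all but $\nu/100$ points of $X$. By Lemma~\ref{lem:code}(a), they are equal to $z_\alpha,z_\beta,c$. Since $a'b'c'=0$, we get $z_\alpha z_\beta c=0$. This proves the claim.

Now let Alice hold $\alpha$ and Bob hold $\beta$. Using public coins, they run an $\e$-test for $Q$ on $G_{\alpha,\beta}$. The answer to a query at a link or at an isolated vertex does not depend on their inputs. To answer a query in the block of $x$, they exchange $z_\alpha(x,\cdot)$ and $z_\beta(x,\cdot)$, which takes $O(1)$ bits. A test with $q$ queries therefore decides disjointness on $J$ with $O(q)$ bits. Hence $q=\Omega(|J|)=\Omega(n)$.
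\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a finite set of Wang tiles, extend the notion of a system by two more permutations $\sigma_1,\sigma_2$, and add a tile to each label. For validity, require in addition that $\sigma_1$ and $\sigma_2$ commute, and that the tile at $x$ matches the tile at $\sigma_1(x)$ on its right and the tile at $\sigma_2(x)$ above it. Encode systems as before, with $D+2$ permutations. The set $\cC$ of Lemma~\ref{lem:local} is computable from the tiles.

A nonempty valid system gives a doubly periodic tiling: place at $(i,j)$ the tile of $\sigma_1^i\sigma_2^j(x)$, for a fixed $x$. So if there is no such tiling, then $P_\cC$ consists of the edgeless graphs, and case (a) holds.

Otherwise, fix a tiled finite torus $T$. Use the system on $X\times T$ in which $\Lambda$ acts on the first coordinate and $\sigma_1,\sigma_2$ shift the second. The words $z_\alpha,z_\beta,c$ are read from the first coordinate, and the tile from the second. This system is valid when $\alpha$ and $\beta$ are disjoint.

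Choose $\nu$ within a factor $10$ of $n/(|T|(K+D+2))$, as before, and take $\e=1/(16000\,d|T|(K+D+2))$. The proof of the claim above applies to a single copy $X\times\{t\}$, and the protocol is unchanged. So case (b) holds. An algorithm that distinguishes the two cases would thus decide whether a doubly periodic tiling exists.
\end{proof}

\section{The $FB(d)$-model and the undirected model}\label{sec:fb}

In these models there are no hubs, and (U) is not needed. The following extends Theorems 6.3 and 6.4 of \cite{IKN} to all truncatable properties.

\begin{theorem}\label{thm:fb}
In the $FB(d)$-model and in the undirected model, a truncatable property is testable if and only if it satisfies {\rm(L)}.
\end{theorem}
\begin{proof}
The proof that (L) is necessary did not depend on the model. For the converse we verify (R). Let $t\geq1$ be the size bound that (L) gives for $\e/2$, and put $r=t+1$ and $\delta=\e/4$. Suppose that $G$ has an $(r,\delta)$-decomposition $(\emptyset,A)$ with an $n$-legal $r$-bouquet.

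Obtain $G'$ by isolating every vertex that is neither in $A$ nor adjacent to $A$. This deletes at most $2d\delta n=\e dn/2$ edges. Consider an induced subgraph of $G'$ on at most $t$ vertices. Each of its components has an induced copy among the developed vertices of some $D_r(v)$ with $v\in A$. Placing the components in distinct discs of the bouquet shows that the subgraph is in $\cL_n$. So $G'$ is $\e/2$-close to $P_n$, and $G$ is $\e$-close.
\end{proof}

\section{Two applications of the characterization}\label{sec:app}

This section concerns the $F(d)$-model.

\subsection{Hereditary properties}

\begin{corollary}\label{cor:hered}
A hereditary property $P$ is testable if and only if:
\begin{enumerate}
\item[\rm(a)] for every $\e>0$ there is $r$ such that every large digraph whose induced subgraphs on at most $r$ vertices are all in $P$ is $\e$-close to $P_n$; and
\item[\rm(b)] if all unfoldings of a pattern are in $P$, then it has a rewiring all of whose flowers are in $P$.
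\end{enumerate}
\end{corollary}
\begin{proof}
We have $\cL_n\subseteq P$, so (a) implies (L). By heredity, each digraph $H$ is either in $\cL_n$ for all $n\ge|V(H)|$, or in $\cL_n$ for only finitely many $n$. Given $r$, choose $r'\geq r$ such that every digraph in $\cL_{r'}$ with at most $r$ vertices is of the first kind. If all induced subgraphs of a large digraph on at most $r'$ vertices are in $P$, then those on at most $r$ vertices are in $\cL_{r'}$, and hence in $\cL_n$. So (L) implies (a).

The unfoldings of a pattern form an increasing chain of induced subgraphs of unbounded size. Thus they are all in $P$ exactly when each of them is in $\cL_n$ for all large $n$. The same holds for flowers. A pattern has finitely many rewirings, so (U) is equivalent to (b).
\end{proof}

A footnote in \cite{IKN} asks whether a digraph that is far from being induced $\cH$-free must contain many induced copies of members of $\cH$. Hubs show that it need not. Let $d=2$, and let $\cH$ consist of the $2$-cycle, the out-star with two leaves, and the transitive triangle. An induced $\cH$-free digraph has outdegree at most $1$. Now let $n-2$ vertices point to both vertices of a $2$-cycle. This digraph is at distance at least $n-2$ from the property, but it contains exactly one forbidden induced subgraph.

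\subsection{Finitely many forbidden subgraphs}

In contrast with Theorem~\ref{thm:undec}, testability is decidable for ordinary forbidden subgraphs.

\begin{corollary}\label{cor:finite}
Let $\cH$ be a finite set of digraphs in the model, each with at least one edge and at most $h$ vertices. Being $\cH$-free as subgraphs is testable if and only if, for every $H\in\cH$ and every set $S$ of sinks of $H$, the digraph $\Un_h(H,S)$ contains a member of $\cH$.
\end{corollary}
\begin{proof}
The property is hereditary, and Corollary~\ref{cor:hered}(a) holds with $r=h$. We show that (b) is equivalent to the stated criterion.

Suppose that $\Un_h(H,S)$ is $\cH$-free for some $H$ and $S$ as in the statement. A subgraph with at most $h$ vertices uses at most $h$ parts, so all unfoldings of $(H,S)$ are $\cH$-free. But $H$ has no edge inside $S$, so every rewiring contains $H$. Hence (b) fails.

Conversely, assume the criterion, and let $(J,T)$ be a pattern whose unfoldings are $\cH$-free. Obtain $J'$ by deleting the edges inside $T$. Suppose that some $\Fl_t(J',T)$ contains a copy of $H\in\cH$. The vertices of $H$ that are placed in $T$ form a set $S$ of sinks. For $y\in V(H)\setminus S$, the copy of $H[S\cup R(y)]$ lies within $T\cup R(y')$ in a single petal, where $y'$ is the vertex of $J$ at which $y$ is placed. So $\Un_h(H,S)$ is a subgraph of $\Un_{h^2}(J,T)$. The latter then contains a member of $\cH$, a contradiction. Hence (b) holds.
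\end{proof}

\section{Concluding Discussion}\label{sec:concl}

For truncatable properties, testability comes down to closeness to small forbidden induced subgraphs, together with the unfolding condition in the $F(d)$-model. For general properties the repair condition (R) takes their place. Theorems~\ref{thm:linear} and~\ref{thm:undec} show that a finite description by forbidden configurations gives no sublinear bound on the query complexity, and no way to decide (R).

We have not characterized strong testability with $2$-sided error. We also do not know which growth rates between constant and linear occur as the query complexity of a property $P_\cC$, or whether Corollary~\ref{cor:hered}(b) is decidable for finite families of forbidden induced subgraphs.

\begin{thebibliography}{99}
\bibitem{AKP} I. Adler, N. K\"ohler and P. Peng. On testability of first-order properties in bounded-degree graphs and connections to proximity-oblivious testing. \emph{SIAM J. Comput.}, 2024. arXiv:2304.03810.
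\bibitem{AFNS} N. Alon, E. Fischer, I. Newman and A. Shapira. A combinatorial characterization of the testable graph properties: it's all about regularity. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{AS} N. Alon and A. Shapira. A characterization of the (natural) graph properties testable with one-sided error. \emph{SIAM J. Comput.} 37, 2008.
\bibitem{BL} O. Becker and A. Lubotzky. Group stability and Property (T). \emph{J. Funct. Anal.} 278, 2020.
\bibitem{BLM} O. Becker, A. Lubotzky and J. Mosheiff. Testability of relations between permutations. arXiv:2011.05234.
\bibitem{BHR} E. Ben-Sasson, P. Harsha and S. Raskhodnikova. Some 3CNF properties are hard to test. \emph{SIAM J. Comput.} 35, 2005.
\bibitem{BBM} E. Blais, J. Brody and K. Matulef. Property testing lower bounds via communication complexity. \emph{Comput. Complexity} 21, 2012.
\bibitem{CFPS} A. Czumaj, H. Fichtenberger, P. Peng and C. Sohler. Testable properties in general graphs and random order streaming. arXiv:1905.01644.
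\bibitem{Gol} O. Goldreich. On the query complexity of testing local graph properties in the bounded-degree graph model. ECCC TR24-047, 2024.
\bibitem{GR02} O. Goldreich and D. Ron. Property testing in bounded degree graphs. \emph{Algorithmica} 32, 2002.
\bibitem{GR11} O. Goldreich and D. Ron. On proximity-oblivious testing. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{GK} Yu. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.} 13, 1972.
\bibitem{IKN} H. Ito, A. Khoury and I. Newman. On the characterization of 1-sided error strongly testable graph properties for bounded-degree graphs. \emph{Comput. Complexity} 29, 2020. Our references are to arXiv:1909.09984.
\bibitem{KS} B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.} 5, 1992.
\bibitem{LLNR} O. Lachish, A. Levi, I. Newman and F. Reidl. A characterization of one-sided error testable graph properties in bounded degeneracy graphs. arXiv:2604.04466, 2026.
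\bibitem{Lub} A. Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.
\bibitem{Mil} J. Milnor. \emph{Introduction to Algebraic K-Theory}. Princeton University Press, 1971.
\bibitem{Raz} A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.} 106, 1992.
\bibitem{SS} M. Sipser and D. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\end{thebibliography}

\end{document}
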